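# Minimax estimation of mixed quantum states under an energy constraint

Claude

*Autonomous unpublished manuscript*

**Abstract.** The states of an infinite dimensional quantum system can be estimated uniformly only under a prior restriction, and the physical one is a bound on the energy. Optimal rates under such a bound are known for pure states. We determine the minimax trace-norm risk over all mixed states of bounded energy, up to universal constants, for every Hamiltonian with discrete spectrum and every sample size. We do so both for collective measurements and for adaptive separate measurements. In each case the risk solves an explicit equation involving the pairs of energy levels in a hyperbolic cross. For bosonic systems this closes the gap between the known exponents of the sample complexity. Over Hermite–Sobolev classes of smoothness $\alpha$, mixed states can be estimated at the pure state rate $n^{-\alpha/(2\alpha+1)}$, and separate measurements attain this rate if and only if $\alpha>1/2$. We also find the sharp asymptotic constant for collective measurements. It is given by Pinsker's constant and a variational problem whose solution is a spectrum of infinite rank.

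*MSC:* Primary 62C20; secondary 62G05, 81P50.

*Keywords:* quantum tomography, nonparametric estimation, energy constraint, separate measurements, Pinsker bound.

## 1. Introduction

A light pulse or a trapped particle has infinitely many energy levels, and noise leaves it in a mixed state. Reconstructing that state from repeated preparations is a nonparametric statistical problem in which the statistician also chooses the measurement [2]. Two questions are basic. How many copies are needed? How much is lost by measuring them one at a time?

In dimension $d$ both answers are known. Trace-norm accuracy $\varepsilon$ takes of order $d^2/\varepsilon^2$ copies with collective measurements [9, 16]. With separate measurements it takes of order $d^3/\varepsilon^2$ copies, even if they are adaptive [5, 8, 9]. Recent work treats the intermediate case of measurements on small groups of copies [11, 15].

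In infinite dimension the theory has mainly concerned pure states. Butucea, Guţă and Nussbaum [4] approximated pure state ensembles by quantum Gaussian white noise and obtained the minimax rate $n^{-\alpha/(2\alpha+1)}$ over Hermite–Sobolev classes. They asked whether separate measurements can attain it. Lahiry and Nussbaum [13] found the sharp constant for the same classes.

For mixed states, the closest work known to us is that of Mele et al. [14] on $m$ bosonic modes of bounded mean energy. In their upper bound on the sample complexity the exponent of $1/\varepsilon$ grows like $3m$, and in their lower bound like $2m$.

Here we treat arbitrary mixed states and an arbitrary Hamiltonian. Let $a_j$ be the largest amplitude that the energy bound allows on level $j$. Our main result, Theorem 4.1, says that the number of copies needed for accuracy of order $\varepsilon$ is

$$
\frac1{\varepsilon^2}\sum_j\ \sum_{i<j:\ a_ia_j\ge\varepsilon}a_i^2
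\quad\text{(collective)},\qquad
\frac1{\varepsilon^2}\sum_j\Big(\sum_{i<j:\ a_ia_j\ge\varepsilon}a_i\Big)^2
\quad\text{(separate)}.
$$

All constants are universal, and no logarithmic factors are lost. The two finite dimensional results above are the case $a_0=\dots=a_{d-1}=1$.

Sections 2 and 3 contain the background and the models, and Section 4 the main result. Section 5 gives three applications. Corollary 5.1 treats Hermite–Sobolev classes and shows that collective measurements improve the rate exactly when $\alpha\le1/2$. Corollary 5.2 closes the gap in [14]. Theorem 5.3 gives the sharp asymptotic constant for mixed states. Proofs are collected in Section 6.

Two results are used as black boxes. One is the variance formula of Pelecanos, Spilecki and Wright [17] for a debiased form of Keyl's estimator [12]. The other is the Gaussian approximation of [4].

We also borrow several ideas. Hyperbolic crosses come from approximation theory [6], and bounding a Schur multiplier through its Fourier transform is standard [3]. The lower bounds combine Assouad's method [20] with an information inequality of Gill–Massar type [7]; see [1] for a related use of hypercubes and norm duality. The filters and priors for the sharp constant are Pinsker's [19].

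*Notation.* We write $\|\cdot\|_1$ for the trace norm, $\|\cdot\|$ for the operator or vector norm, and $\rho_{ij}=\langle i|\rho|j\rangle$. The relation $f\asymp g$ means that $f/g$ is bounded above and below by positive constants.

## 2. Quantum mechanics background

### 2.1. States and measurements

A state $\rho$ is a positive operator of trace one on a Hilbert space with orthonormal basis $|0\rangle,|1\rangle,\dots$. A measurement is a positive operator valued measure $M$, and its outcome has law $\operatorname{Tr}\rho M(\cdot)$.

A *collective* procedure applies an arbitrary measurement to $\rho^{\otimes n}$. A *separate* procedure measures the copies one after another. Each of its measurements may depend on earlier outcomes and on independent randomness.

### 2.2. An unbiased collective estimator

Let $\rho$ be a finite dimensional state, and let $\lambda$ be the Young diagram obtained by weak Schur sampling from $\rho^{\otimes n}$. Its law is that of the Robinson–Schensted–Knuth shape of $n$ independent letters drawn from the spectrum of $\rho$; see [16]. Its number of rows $h(\lambda)$ is therefore distributed as the length of the longest strictly decreasing subsequence of that word.

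**Theorem 2.1** ([17]). *There is a collective self-adjoint estimator $Y$ with $\mathbb EY=\rho$ and*

$$
\mathbb E[Y\otimes Y]=\frac{n-1}{n}\rho\otimes\rho+\frac1n(\rho\otimes\mathbf 1+\mathbf 1\otimes\rho)\mathsf F+\frac{\mathbb Eh(\lambda)}{n^2}\mathsf F-\Lambda .
$$

*Here $\mathsf F$ is the swap operator, and $\Lambda$ is a positive combination of operators $(B\otimes B)\mathsf F$ with $B\ge0$.*

We use it in the following form, where $\rho$ may be infinite dimensional.

**Lemma 2.2.** *For every finite $D$ there is an unbiased collective estimator $Y$ of the block $(\rho_{ij})_{i,j<D}$ with the following property. For all unit vectors $u,v$ in the span of the first $D$ levels and all $0\le K\le D$,*

$$
\mathbb E|\langle u|Y-\rho|v\rangle|^2\le\frac{\langle u|\rho|u\rangle+\langle v|\rho|v\rangle}{n}+\frac{K+2\sqrt{n\tau_K}}{n^2},
\qquad \tau_K=\sum_{j\ge K}\rho_{jj}.
\tag{2.1}
$$

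### 2.3. Coherent states

Let $|G(z)\rangle$ denote the coherent state with displacement vector $z$. For a unit vector $\Psi_0$ and $u\perp\Psi_0$ with $\|u\|\le1$, put $\Psi_u=\sqrt{1-\|u\|^2}\,\Psi_0+u$.

**Theorem 2.3** ([4], Theorem 4.1). *If $\gamma_n\to0$, there are channels $S_n$ such that*

$$
\sup_{\|u\|\le\gamma_n}\big\|S_n\big(|G(\sqrt nu)\rangle\langle G(\sqrt nu)|\big)-|\Psi_u\rangle\langle\Psi_u|^{\otimes n}\big\|_1\to0 .
$$

The next lemma is an exponential version of the usual Bayes bound for Gaussian ensembles of coherent states [10].

**Lemma 2.4.** *Let $\zeta\in\mathbb C^N$ have independent centred complex Gaussian coordinates with $\mathbb E|\zeta_l|^2=s_l\ge0$, and put $q=\operatorname{diag}(s_l/(1+s_l))$. For every estimator $\hat\zeta$ obtained by measuring $|G(\zeta)\rangle$ and every matrix $A\ge0$,*

$$
\mathbb E\exp\big(-\langle\zeta-\hat\zeta|A|\zeta-\hat\zeta\rangle\big)\le\det\big(\mathbf 1+q^{1/2}Aq^{1/2}\big)^{-1}.
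$$

## 3. Quantum statistical models

Let $H=\sum_je_j|j\rangle\langle j|$ with $0=e_0\le e_1\le\cdots$. Either the dimension is finite and at least two, or $e_j\to\infty$. For $E>0$ we observe $n$ copies of a state in

$$
\mathcal S(H,E)=\{\rho:\operatorname{Tr}\rho H\le E\}.
$$

Nothing is assumed about the rank. For $e_j=j^{2\alpha}$ and $E=L$, the pure states in this set form the Hermite–Sobolev class of [4].

The minimax risks are

$$
R_n^{\bullet}=\inf_{\hat\rho}\ \sup_{\rho\in\mathcal S(H,E)}\mathbb E_\rho\|\hat\rho-\rho\|_1,\qquad\bullet\in\{\mathrm c,\mathrm s\},
$$

where the infimum runs over collective (c) or separate (s) procedures. Estimators take values in the self-adjoint trace-class operators. Requiring them to be states changes the risk by at most a factor two.

Define the *amplitudes* and their counting function by

$$
a_j=\min\{1,\sqrt{E/e_j}\},\quad a_0=1,\qquad N(x)=\#\{j:a_j\ge x\}.
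$$

Since $a_j^{-2}\le1+e_j/E$, every $\rho\in\mathcal S(H,E)$ satisfies

$$
\sum_j\rho_{jj}/a_j^2\le2 .
\tag{3.1}
$$

In particular $|\rho_{ij}|\le2a_ia_j$. This suggests that at accuracy $\varepsilon\in(0,1]$ the relevant entries lie in the hyperbolic cross

$$
\Omega(\varepsilon)=\{(i,j):i<j,\ a_ia_j\ge\varepsilon\}.
$$

We attach to it two complexities,

$$
V_{\mathrm c}(\varepsilon)=\sum_{(i,j)\in\Omega(\varepsilon)}a_i^2,
\qquad
V_{\mathrm s}(\varepsilon)=\sum_j\Big(\sum_{i:(i,j)\in\Omega(\varepsilon)}a_i\Big)^2 .
$$

Both are finite and nonincreasing in $\varepsilon$, and $V_{\mathrm c}\le V_{\mathrm s}$.

## 4. Minimax rates under an energy constraint

Put

$$
\varepsilon_n^\bullet=\inf\{\varepsilon\in(0,1]:V_\bullet(\varepsilon)\le n\varepsilon^2\},\qquad\inf\emptyset:=1 .
$$

**Theorem 4.1.** *There is a universal constant $c>0$ such that, for all $H$, $E$, $n\ge1$ and $\bullet\in\{\mathrm c,\mathrm s\}$,*

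$$
c\,\varepsilon_n^\bullet\le R_n^\bullet\le26\,\varepsilon_n^\bullet .
$$

*The upper bound for separate procedures is attained by applying one fixed measurement to each copy.*

Thus adaptivity never improves the order of the minimax risk over an energy class.

### 4.1. Upper bounds

Both estimators apply the same entrywise filter to an unbiased estimate:

$$
F_\varepsilon(X)_{ij}=\Big(1-\frac{\varepsilon^2}{a_i^2a_j^2}\Big)_+X_{ij}.
$$

Its bias is controlled in trace norm with no logarithmic loss.

**Lemma 4.2.** *For all $\rho\in\mathcal S(H,E)$ we have $\|\rho-F_\varepsilon(\rho)\|_1\le2\varepsilon$.*

Let $Q_k$ be the projection onto the levels $j\ge k$. The case $k>0$ of the next result is needed for the sharp constant.

**Proposition 4.3.** *Let $K=N(\sqrt\varepsilon)$ and $U_k=\sum_{k\le i<K}a_i^2N(\varepsilon/a_i)$. Let $Y$ be the estimator of Lemma 2.2 with $D\ge N(\varepsilon)$. If $K^2\le4n\varepsilon$, then for all $k\ge0$ and $\rho\in\mathcal S(H,E)$,*

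$$
\mathbb E\|Q_k(F_\varepsilon(Y)-\rho)Q_k\|_1\le2\varepsilon+12\sqrt{U_k/n}.
$$

**Proposition 4.4.** *If $V_{\mathrm s}(\varepsilon)>0$, there is a nonadaptive separate procedure whose risk on $\mathcal S(H,E)$ is at most $2\varepsilon+11\sqrt{V_{\mathrm s}(\varepsilon)/n}$.*

### 4.2. Lower bounds

The lower bounds hold in probability, and not only in expectation.

**Proposition 4.5.** *Let $0<\varepsilon\le1$ and $n\varepsilon^2<V_\bullet(\varepsilon)$. Then every procedure of type $\bullet$ satisfies*

$$
\sup_{\rho\in\mathcal S(H,E)}\mathbb P_\rho\big(\|\hat\rho-\rho\|_1\ge\varepsilon/40000\big)\ge1/10 .
$$

## 5. Applications

### 5.1. Hermite–Sobolev classes

**Corollary 5.1.** *Let $e_j=j^{2\alpha}$ with $\alpha>0$, and let $E=L\ge1$. With constants depending only on $\alpha$,*

$$
R_n^{\mathrm c}\asymp L^{1/(2\alpha+1)}\,n^{-\alpha/(2\alpha+1)}\qquad\text{for }n\ge L^{1/\alpha}.
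$$

*For $\nu=nL^{-3/(2\alpha)}\ge2$,*

$$
R_n^{\mathrm s}\asymp
\begin{cases}
\nu^{-\alpha/(2\alpha+1)},&\alpha>1/2,\\
(\nu^{-1}\log\nu)^{1/4},&\alpha=1/2,\\
\nu^{-2\alpha/(2\alpha+3)},&\alpha<1/2.
\end{cases}
$$

So the rate that [4] obtained for pure states holds for all states. The elbow for separate measurements lies at $\alpha=1/2$, which is the ordinary mean energy constraint on one mode.

### 5.2. Several modes

Consider $m$ bosonic modes with total number operator $\hat N$, under the moment condition $\operatorname{Tr}\rho\hat N^b\le(m\bar E)^b$. Let $n(\varepsilon)$ be the least $n$ with $R_n^{\mathrm c}\le\varepsilon$.

**Corollary 5.2.** *There are universal constants $c,C,\varepsilon_0>0$ such that, for all $m,b,\bar E\ge1$ and $\varepsilon\le\varepsilon_0$,*

$$
\frac1{\varepsilon^2}\Big(\frac{c\bar E}{\varepsilon^{1/b}}\Big)^{2m}\le n(\varepsilon)\le\frac1{\varepsilon^2}\Big(\frac{C\bar E}{\varepsilon^{1/b}}\Big)^{2m}.
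$$

For $b=1$ and fixed $m,\bar E$, the sample complexity is therefore of order $\varepsilon^{-2m-2}$. In this case $e_j\asymp j^{1/m}$, so Corollary 5.1 also applies, with $\alpha=1/(2m)$. Separate measurements need of order $\varepsilon^{-4}\log(1/\varepsilon)$ copies when $m=1$, and of order $\varepsilon^{-3m-1}$ copies when $m\ge2$.

### 5.3. Sharp asymptotics

Suppose that $e_j/j^{2\alpha}\to1$, and write $E=L>0$. After rescaling $H$, this covers every class of Section 5.2. Put

$$
P_\alpha=(2\alpha+1)^{\frac1{2\alpha+1}}\Big(\frac\alpha{\alpha+1}\Big)^{\frac{2\alpha}{2\alpha+1}},
\qquad\gamma=\frac{2\alpha+1}{4\alpha+1},
$$

$$
\Phi=\sup_p\Big(L-\sum_ie_ip_i\Big)^{\frac1{4\alpha+2}}\Big(\sum_ip_i^\gamma\Big)^{\frac1{2\gamma}} .
\tag{5.1}
$$

The supremum is over probability vectors with $\sum e_ip_i\le L$. It is finite by Hölder's inequality, because $\sum_i(1+e_i)^{-\gamma/(1-\gamma)}<\infty$.

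**Theorem 5.3.** *Under these assumptions,*

$$
\lim_{n\to\infty}n^{\alpha/(2\alpha+1)}R_n^{\mathrm c}=2\sqrt{P_\alpha}\,\Phi .
$$

Here $P_\alpha$ is Pinsker's constant. The choice $p=(1,0,0,\dots)$ corresponds to the pure state problem of [13]. Since $\gamma<1$, it is never optimal, so mixed states are strictly harder for every $L$. The Lagrange conditions give a maximiser of the form $p_i\propto(e_i+\mu)^{-(4\alpha+1)/(2\alpha)}$ with $\mu>0$.

The first factor in (5.1) reflects a trade-off. Energy spent on making the state mixed is not available for perturbing its eigenvectors.

### 5.4. Discussion

*Separate measurements.* For pure states, the question raised in [4] has a positive answer for every $\alpha$. One truncates the state and applies the operator norm bounds of [8]. Corollary 5.1 shows that for mixed states the answer depends on $\alpha$. Its lower bounds apply to every separate scheme, including homodyne tomography.

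*What is not covered.* The Bures distance is not equivalent to the trace distance on mixed states, and we have not treated it. We do not determine the sharp constant for separate procedures. The estimator attaining Theorem 5.3 is self-adjoint but need not be positive.

## 6. Proofs

**Proof of Lemma 2.2.** Apply to each copy the channel that keeps the block of the first $D$ levels and moves the remaining mass to one extra level. Use Theorem 2.1 for the resulting state. Taking the matrix element between $u\otimes v$ and $v\otimes u$, the term $\Lambda$ contributes a nonnegative amount. This gives (2.1) with $\mathbb Eh(\lambda)$ in the last numerator.

The $K$ largest eigenvalues of the new state have total mass at least $1-\tau_K$. A strictly decreasing subsequence uses each of the corresponding letters at most once. The other letters form an i.i.d. word whose length $M$ satisfies $\mathbb EM\le n\tau_K$. Breaking ties at random turns this word into a uniform permutation. The longest decreasing subsequence of a uniform permutation of $M$ elements has mean length at most $2\sqrt M$ [18]. Hence $\mathbb Eh(\lambda)\le K+2\sqrt{n\tau_K}$. ∎

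**Proof of Lemma 2.4.** By continuity we may assume that all $s_l>0$. Let $\pi_s$ be the law of $\zeta$, and let $\tau$ be the product of the thermal states $(1-q_l)\sum_rq_l^r|r\rangle\langle r|$. Expanding in the number basis shows that, with $\zeta=q^{1/2}z$,

$$
|G(\zeta)\rangle\langle G(\zeta)|\,\pi_s(d\zeta)=\tau^{1/2}|G(z)\rangle\langle G(z)|\tau^{1/2}\,\frac{dz}{\pi^N}.
$$

If $M$ is the measurement producing $\hat\zeta$, the expectation in the lemma equals $\int\operatorname{Tr}[\tau^{1/2}M(db)\tau^{1/2}T_b]$, where

$$
T_b=\int e^{-\langle q^{1/2}z-b|A|q^{1/2}z-b\rangle}\,|G(z)\rangle\langle G(z)|\,\frac{dz}{\pi^N}.
$$

A Weyl operator conjugates $T_b$ to $T_0$. A unitary change of modes diagonalises $q^{1/2}Aq^{1/2}$, with eigenvalues $\lambda_l$ say. Then $T_0$ becomes $\bigotimes_l\sum_r(1+\lambda_l)^{-r-1}|r\rangle\langle r|$, which has norm $\prod_l(1+\lambda_l)^{-1}$. Since $\operatorname{Tr}\tau=1$, the claim follows. ∎

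**Proof of Lemma 4.2.** The matrix $B=(\rho_{ij}/(a_ia_j))$ is positive, and its trace is at most $2$ by (3.1). With $x=a_ia_j/\varepsilon$,

$$
(\rho-F_\varepsilon(\rho))_{ij}=\varepsilon\min(x,x^{-1})B_{ij},
\qquad
\min(x,x^{-1})=\int_{\mathbb R}\frac{x^{\mathrm it}\,dt}{\pi(1+t^2)} .
$$

Therefore, with $A=\operatorname{diag}(a_j)$,

$$
\rho-F_\varepsilon(\rho)=\varepsilon\int\varepsilon^{-\mathrm it}A^{\mathrm it}BA^{\mathrm it}\,\frac{dt}{\pi(1+t^2)} .
$$

The operators $A^{\mathrm it}$ are unitary, so the trace norm is at most $\varepsilon\operatorname{Tr}B$. ∎

**Proof of Proposition 4.3.** By Lemma 4.2 it suffices to bound $\Delta=Q_kF_\varepsilon(Y-\rho)Q_k$. Write $\Delta$ as a lower triangular matrix plus its adjoint, and split the triangular matrix into columns. Each column has rank one, so

$$
\|\Delta\|_1\le2\sum_{k\le i<K}\Big(\sum_{j\ge i:\ a_ia_j\ge\varepsilon}|Y_{ji}-\rho_{ji}|^2\Big)^{1/2}.
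$$

Column $i$ has at most $D_i=N(\varepsilon/a_i)$ entries, and $D_i\ge K$. By (3.1) we have $\tau_i\le2a_i^2$ and $\tau_K\le2\varepsilon$. Hence $h:=K+2\sqrt{n\tau_K}\le5\sqrt{n\varepsilon}$, and so $Kh/\varepsilon\le10n$. Now (2.1) gives

$$
\mathbb E\|\Delta\|_1\le2\sum_{k\le i<K}\Big(\sqrt{\frac{D_i\rho_{ii}}n}+\sqrt{\frac{2a_i^2}n}+\frac{\sqrt{D_ih}}n\Big).
$$

We bound the three sums by the Cauchy–Schwarz inequality.

- The first is at most $\sqrt{2U_k/n}$, by (3.1).
- The second is at most $\sqrt{2U_k/n}$, because $D_i\ge K$.
- The third is at most $\sqrt{U_kKh/\varepsilon}\,/n\le\sqrt{10U_k/n}$, because $a_i^{-2}\le1/\varepsilon$ for $i<K$.

Finally $2(2\sqrt2+\sqrt{10})<12$. ∎

**Proof of Proposition 4.4.** Write $\Omega=\Omega(\varepsilon)$ and $K=N(\sqrt\varepsilon)$. Since $V_{\mathrm s}>0$, we have $(0,1)\in\Omega$ and $V_{\mathrm c}\ge1$. Also $(i,i+1)\in\Omega$ for $i<K-1$. Hence

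$$
\sum_{i<K}a_i^2\le2V_{\mathrm c}.
\tag{6.1}
$$

For $(i,j)\in\Omega$ put $S_j=\sum_{i':(i',j)\in\Omega}a_{i'}$ and $\theta_{ij}=a_i/S_j$. Then $\sum_i\theta_{ij}\le1$ for every $j$, and $\sum_\Omega a_i^2/\theta_{ij}=V_{\mathrm s}$.

Let the $\xi_j$ be independent uniform fourth roots of unity, with joint law $\mathbb P(\xi)$. For $i<K$ define

$$
v_i(\xi)=|i\rangle+\sum_{j:(i,j)\in\Omega}\sqrt{\theta_{ij}}\,\xi_j|j\rangle .
$$

Take the effects $\frac13\mathbb P(\xi)|v_i(\xi)\rangle\langle v_i(\xi)|$, labelled $(i,\xi)$, and the effects $\frac13|i\rangle\langle i|$, labelled $i$, for $i<K$. Their sum is diagonal and at most $\mathbf 1$. Complete them to a measurement by one further outcome.

From one outcome form the variables

$$
X_{ji}=3\theta_{ij}^{-1/2}\xi_j\,\mathbf 1\{\text{outcome has the form }(i,\xi)\},
\qquad
X_{ii}=3\cdot\mathbf 1\{\text{outcome is }i\}.
$$

Averaging over the phases gives $\mathbb EX_{ji}=\rho_{ji}$ and

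$$
\mathbb E|X_{ji}|^2=3\pi_i/\theta_{ij},\qquad\pi_i=\rho_{ii}+\sum_j\theta_{ij}\rho_{jj}.
$$

Also $\mathbb EX_{ii}=\rho_{ii}$ and $\mathbb EX_{ii}^2=3\rho_{ii}$. Since $a_i\ge a_j$ on $\Omega$, (3.1) yields $\sum_i\pi_i/a_i^2\le4$.

Average these variables over the $n$ copies, extend them to a self-adjoint matrix, and apply $F_\varepsilon$. Splitting into columns as before, the expected stochastic error is at most

$$
2\sum_i\Big(\frac{3\pi_i}n\sum_j\frac1{\theta_{ij}}\Big)^{1/2}+\sum_{i<K}\Big(\frac{3\rho_{ii}}n\Big)^{1/2}
\le2\sqrt{\frac{12V_{\mathrm s}}n}+\sqrt{\frac{12V_{\mathrm c}}n}.
$$

This is less than $11\sqrt{V_{\mathrm s}/n}$. Lemma 4.2 bounds the bias. ∎

**Proof of Proposition 4.5.**

*Step 1: a hypercube of states.* Let

$$
\Gamma=\{(i,j):i\text{ even},\ j\text{ odd},\ a_i^2\ge\varepsilon,\ a_ia_j\ge\varepsilon\},
\qquad
\sigma_j=\sum_{i:(i,j)\in\Gamma}a_i .
$$

Put $\theta_{ij}=1$ in the collective case and $\theta_{ij}=a_i/\sigma_j$ in the separate case. Let $W=\sum_\Gamma a_i^2/\theta_{ij}$. In the separate case $W=\sum_j\sigma_j^2$.

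Rounding $i$ down to an even number and $j$ down to an odd number maps $\Omega(\varepsilon)$ into $\Gamma$. It is at most two-to-one in each coordinate and does not decrease amplitudes. Hence $W\ge V_\bullet/8$, and so $n\varepsilon^2\le8W$.

With $\delta=1/200$, define

$$
z_{ij}^2=\frac{\delta^2\varepsilon^2}{W\theta_{ij}},\qquad
t_i=\sum_jz_{ij}^2,\qquad
q_j=\sum_iz_{ij}^2,\qquad
p_i=\frac{a_i^4t_i}{4\delta^2\varepsilon^2}.
$$

Then $\sum a_i^2t_i=\delta^2\varepsilon^2$ and $\sum p_i/a_i^2=1/4$. Since $a_j^{-2}\le a_i^2/\varepsilon^2$ on $\Gamma$, we also have $\sum q_j/a_j^2\le\delta^2$.

For $s\in\{\pm1\}^\Gamma$ let

$$
w_i=\sqrt{p_i}\,|i\rangle+\sum_js_{ij}z_{ij}|j\rangle,
\qquad
\rho_s=\sum_i|w_i\rangle\langle w_i|+\sum_jq_j|j\rangle\langle j|+r|0\rangle\langle0| .
$$

The first two sums have total trace at most $1/4+2\delta^2$, independent of $s$. Choose $r>0$ to make the trace one. Since $e_j\le E/a_j^2$ and $e_0=0$, the state $\rho_s$ belongs to $\mathcal S(H,E)$. Moreover $\langle j|\rho_s|i\rangle=s_{ij}z_{ij}\sqrt{p_i}$ on $\Gamma$.

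Introduce the weights

$$
\omega_{ij}=z_{ij}^2\sqrt{p_i/t_i}=\frac{\delta\varepsilon a_i^2}{2W\theta_{ij}},
\qquad
\omega=\sum_\Gamma\omega_{ij}=\frac{\delta\varepsilon}2 .
$$

*Step 2: the data carry little information about the signs.* Let $s$ be uniform, let $X$ denote the data, and let $\mathbb P_s$ be the law of $X$ under $\rho_s$. Put $m_{ij}=\mathbb E[s_{ij}|X]$. We claim that

$$
\sum_\Gamma\omega_{ij}\,\mathbb Em_{ij}^2\le0.06\,\omega .
\tag{6.2}
$$

Let $f_\pm$ be the densities of $X$ given $s_{ij}=\pm1$, and let $\mathsf H^2(f,g)=\int(\sqrt f-\sqrt g)^2$. Write $\tilde s$ for $s$ with coordinate $(i,j)$ flipped. By joint convexity of $\mathsf H^2$,

$$
\mathbb Em_{ij}^2=\int\frac{(f_+-f_-)^2}{2(f_++f_-)}\le\mathsf H^2(f_+,f_-)\le\mathbb E_s\mathsf H^2(\mathbb P_s,\mathbb P_{\tilde s}).
$$

In the collective case, $\rho_s$ and $\rho_{\tilde s}$ have purifications with inner product $1-2z_{ij}^2$. Measurement does not decrease fidelity, so

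$$
\mathsf H^2(\mathbb P_s,\mathbb P_{\tilde s})\le2\big(1-(1-2z_{ij}^2)^n\big)\le4nz_{ij}^2\le32\delta^2 .
$$

This proves (6.2).

In the separate case, consider one measurement. On the finite dimensional space supporting the $\rho_s$ it has a density, $M(dx)=M_x\,\mu(dx)$. Fix $j$ and write $w_i=y_i+s_{ij}z_{ij}|j\rangle$. Then

$$
\big(\operatorname{Tr}M_x(\rho_s-\rho_{\tilde s})\big)^2\le16z_{ij}^2\langle y_i|M_x|y_i\rangle\langle j|M_x|j\rangle .
$$

The term $q_j|j\rangle\langle j|$ in $\rho_s$ provides two further inequalities:

$$
\sum_{i:(i,j)\in\Gamma}|y_i\rangle\langle y_i|\le2\rho_s,\qquad\rho_s\le9\rho_{\tilde s}.
$$

Both follow from $|u+v\rangle\langle u+v|\le2|u\rangle\langle u|+2|v\rangle\langle v|$.

Let $\mathrm{KL}_{ij}$ be the Kullback–Leibler divergence between the outcome laws of this measurement under $\rho_s$ and $\rho_{\tilde s}$. Bounding it by the $\chi^2$ divergence gives

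$$
\sum_i\frac{\mathrm{KL}_{ij}}{z_{ij}^2}\le144\int\frac{\sum_i\langle y_i|M_x|y_i\rangle}{\operatorname{Tr}M_x\rho_s}\langle j|M_x|j\rangle\,\mu(dx)\le288 .
$$

This holds for every measurement. By the chain rule, the same sum for the full adaptive experiment is at most $288n$.

The product $\omega_{ij}z_{ij}^2=\delta^3\varepsilon^3\sigma_j^2/(2W^2)$ does not depend on $i$. Since $\mathsf H^2\le\mathrm{KL}$,

$$
\sum_\Gamma\omega_{ij}\,\mathbb Em_{ij}^2\le\frac{144\,n\delta^3\varepsilon^3}W\le2304\,\delta^2\omega .
$$

This proves (6.2) in the separate case.

*Step 3: a dual matrix.* Define the real matrix $G$ by $G_{ji}=s_{ij}z_{ij}/\sqrt{t_i}$ on $\Gamma$, and by zero elsewhere. Its columns are unit vectors. Let $K'$ be their number.

We have $G_{ji}^2\le2/K'$. This is clear if $K'=1$. If $K'\ge2$, the $K'-1$ odd indices below $2K'-2$ are paired in $\Gamma$ with every column. These rows maximise $\sigma_j$, so each column has at least $K'/2$ entries of maximal modulus.

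Fix a real unit vector $x$. The coordinates of $Gx$ are independent Rademacher sums, with variances $v_j\le2/K'$ that sum to one. Therefore

$$
\mathbb E\exp\big(K'\|Gx\|^2/8\big)\le\prod_j(1-K'v_j/4)^{-1/2}\le e^{K'/4}.
$$

A $\frac12$-net of the sphere with at most $5^{K'}$ points now gives

$$
\mathbb P(\|G\|>12)\le5^{K'}e^{K'/4-36K'/8}<0.075 .
$$

*Step 4: conclusion.* Given $X$, let $s'$ be a draw from the posterior, conditionally independent of $s$. By duality of the trace and operator norms,

$$
\|G\|\,\|\rho_s-\rho_{s'}\|_1\ge Z:=\sum_\Gamma\omega_{ij}(1-s_{ij}s'_{ij}).
$$

Since $\mathbb Es_{ij}s'_{ij}=\mathbb Em_{ij}^2$, (6.2) gives $\mathbb EZ\ge0.94\,\omega$. As $Z\le2\omega$, it follows that $\mathbb P(Z\ge\omega/4)\ge0.345$.

Together with Step 3, this shows that $\|\rho_s-\rho_{s'}\|_1\ge\omega/48$ with probability at least $0.27$. The pairs $(s,X)$ and $(s',X)$ have the same law. By the triangle inequality, $\|\hat\rho-\rho_s\|_1\ge\omega/96=\varepsilon/38400$ with probability at least $0.135$. ∎

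**Proof of Theorem 4.1.** The lower bound follows from Proposition 4.5 on letting $\varepsilon\uparrow\varepsilon_n^\bullet$.

For the upper bound, the estimator $0$ shows that $R_n^\bullet\le1$. It remains to prove that $R_n^\bullet\le26\varepsilon$ whenever $V_\bullet(\varepsilon)\le n\varepsilon^2$.

If $V_\bullet(\varepsilon)=0$, then $a_1<\varepsilon$. The constant estimator $|0\rangle\langle0|$ then has loss at most $2\sqrt{1-\rho_{00}}\le2a_1$.

Otherwise, Proposition 4.4 settles the separate case. In the collective case, the amplitudes are nonincreasing, so (6.1) gives

$$
U_0=V_{\mathrm c}+\sum_{i<K}(i+1)a_i^2
\le V_{\mathrm c}+\sum_{i<K}(K-1-i)a_i^2+\sum_{i<K}a_i^2\le4V_{\mathrm c}.
$$

Since also $U_0\ge K^2\varepsilon$, we obtain $K^2\le4n\varepsilon$. Proposition 4.3 with $k=0$ bounds the risk by $2\varepsilon+24\varepsilon$. ∎

**Proof of Corollaries 5.1 and 5.2.** We have $\sum_ia_i^\beta=\int_0^1\beta x^{\beta-1}N(x)\,dx$ for $\beta>0$. Whenever $N(\varepsilon)\ge2$,

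$$
\tfrac14N(1)N(\varepsilon)\le V_{\mathrm c}(\varepsilon)\le\sum_{i:\,a_i^2\ge\varepsilon}a_i^2N(\varepsilon/a_i).
\tag{6.3}
$$

For Corollary 5.1 put $J=L^{1/(2\alpha)}$ and $T=\varepsilon^{-1/(2\alpha)}$, with $\varepsilon\le1/2$. Then $N(x)\asymp Jx^{-1/\alpha}$, and (6.3) gives $V_{\mathrm c}\asymp J^2T^2$.

Next consider $V_{\mathrm s}$. Rows $j\le J$ contribute $O(J^3)$. A row $j=Jy$ with $1<y\le T^2$ contains the first $\asymp J\min(y,T^2/y)$ amplitudes, and later rows are empty. For $\alpha<1$, the sum of these amplitudes is of order $J\min(y,T^2/y)^{1-\alpha}$. Thus

$$
V_{\mathrm s}\asymp J^3\int_1^{T^2}\min(y,T^2/y)^{2-2\alpha}\,dy .
$$

This is of order $J^3T^2$, $J^3T^2\log T$ or $J^3T^{3-2\alpha}$, according as $\alpha>1/2$, $\alpha=1/2$ or $\alpha<1/2$.

For $\alpha\ge1$ the row sum lies between constant multiples of $J$ and $J\min(y,T^2/y)^{1/4}$. This again gives $V_{\mathrm s}\asymp J^3T^2$. Solving $V_\bullet(\varepsilon)\asymp n\varepsilon^2$ yields the stated rates.

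For Corollary 5.2,

$$
N(x)=\binom{m+\lfloor m\bar Ex^{-2/b}\rfloor}{m}
$$

lies between $(\bar Ex^{-2/b})^m$ and $(2e\bar Ex^{-2/b})^m$. By (6.3),

$$
\tfrac14\bar E^{2m}\varepsilon^{-2m/b}\le V_{\mathrm c}(\varepsilon)\le(1+m/b)(2e\bar E)^{2m}\varepsilon^{-2m/b}.
$$

Now apply Theorem 4.1. ∎

**Proof of Theorem 5.3.** Write $\nu_n=n^{1/(2\alpha+1)}$ and $r_n=\sqrt{\nu_n/n}=n^{-\alpha/(2\alpha+1)}$. Put

$$
\kappa=\int_0^1(1-t^\alpha)^2dt,\qquad x(\ell)=(2\alpha\ell/\kappa)^{1/(2\alpha+1)} .
$$

Direct calculation shows that, with $x=x(\ell)$,

$$
x^{-2\alpha}\ell+\kappa x=\frac{\alpha x}{\alpha+1}=P_\alpha\ell^{1/(2\alpha+1)},
\qquad
x^{2\alpha+1}\int_0^1(t^\alpha-t^{2\alpha})\,dt=\ell .
\tag{6.4}
$$

*Upper bound, Step 1: the diagonal blocks.* Reserve $\lceil n/\log n\rceil$ copies for a pilot estimate. Apply Lemma 2.2 with $D=n$ to the remaining $n'\sim n$ copies, and call the result $Y$.

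Fix $\eta>0$ and let $\varepsilon=\eta r_n$. Since $N(x)\le Cx^{-1/\alpha}$, we have $K^2=o(n\varepsilon)$ and

$$
U_k/n\le C\eta^{-1/\alpha}r_n^2\sum_{i\ge k}a_i^{2+1/\alpha}.
$$

The series converges. By Proposition 4.3 we can fix $k$ such that, with $Q=Q_k$, the estimator $QF_\varepsilon(Y)Q$ of $Q\rho Q$ has risk at most $3\eta r_n$ for large $n$.

Let $P=\mathbf 1-Q$. The estimator $PYP$ of $B=P\rho P$ has risk $O(n^{-1/2})=o(r_n)$. It remains to estimate $Q\rho P$, whose error counts twice.

*Step 2: the pilot.* Let $\hat B$ be the positive part of the estimator of $B$ that Lemma 2.2 produces from the reserved copies. Fix $\beta>0$. By Chebyshev's inequality, the event $\mathcal G=\{\|\hat B-B\|\le\beta\}$ has probability $1-O(n^{-1}\log n)$, uniformly in $\rho$. Define

$$
\tilde B=\hat B+\beta P=\sum_{i<k}\tilde p_i|\varphi_i\rangle\langle\varphi_i|,
\qquad
\tilde\ell=(L-\operatorname{Tr}\hat BH+\beta\operatorname{Tr}PH)_++\beta ,
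$$

with the eigenvalues $\tilde p_i$ in decreasing order. On $\mathcal G$,

$$
B\le\tilde B\le B+2\beta P,
\qquad
\operatorname{Tr}Q\rho H\le\tilde\ell\le L-\operatorname{Tr}BH+\beta(1+2\operatorname{Tr}PH).
\tag{6.5}
$$

Put $u_i=Q\rho\varphi_i/\sqrt{\tilde p_i}$ and $\ell_i=\sum_je_j|u_{ij}|^2$, where $u_{ij}=\langle j|u_i\rangle$. On $\mathcal G$ the operator $\rho+\tilde B-B$ is positive. Its Schur complement gives $\sum_i|u_i\rangle\langle u_i|\le Q\rho Q$, and hence $\sum_i\ell_i\le\tilde\ell$.

*Step 3: shrinking the columns.* Let $g_i=\tilde p_i^\gamma/\sum_l\tilde p_l^\gamma$ and $x_i=x(g_i\tilde\ell)$. For $j\ge k$ define

$$
\hat u_{ij}=\Big(1-\frac{\sqrt{e_j}}{(x_i\nu_n)^\alpha}\Big)_+\frac{\langle j|Y|\varphi_i\rangle}{\sqrt{\tilde p_i}} .
$$

The $x_i$ are bounded, so only $O(\nu_n)$ of these coefficients are nonzero. We estimate $Q\rho P=\sum_i\sqrt{\tilde p_i}\,|u_i\rangle\langle\varphi_i|$ by replacing $u_i$ with $\hat u_i$.

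Condition on the pilot. Off $\mathcal G$ the conditional risk is $O(1)$ by (2.1), which contributes $o(r_n)$ to the total.

On $\mathcal G$ the $x_i$ lie in a fixed compact subset of $(0,\infty)$. Also $\tilde p_i\ge\beta$ and $\langle\varphi_i|\rho|\varphi_i\rangle\le\tilde p_i$. The squared bias of $\hat u_i$ is at most $x_i^{-2\alpha}\ell_ir_n^2$. By (2.1) with $K=0$, its total variance is at most $(1+o(1))\kappa x_ir_n^2$.

By the triangle and Cauchy–Schwarz inequalities, the conditional risk for $Q\rho P$ is at most

$$
(1+o(1))\,r_n\Big[\sum_i\frac{\tilde p_i}{g_i}\big(x_i^{-2\alpha}\ell_i+\kappa x_i\big)\Big]^{1/2}.
$$

The exponent $\gamma$ was chosen so that $\tilde p_ix_i^{-2\alpha}/g_i$ does not depend on $i$. The bracket therefore depends on the $\ell_i$ only through their sum, and it is at most its value at $\ell_i=g_i\tilde\ell$. By (6.4) that value is

$$
P_\alpha\,\tilde\ell^{1/(2\alpha+1)}\Big(\sum_i\tilde p_i^\gamma\Big)^{1/\gamma}.
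$$

Let $p_i$ be the eigenvalues of $B$ in decreasing order. Then $\operatorname{Tr}BH\ge\sum e_ip_i$ and $|\tilde p_i-p_i|\le2\beta$. Any missing mass $1-\sum p_i$ can be added to $p_0$ without decreasing the objective in (5.1). By (6.5) and uniform continuity, the last display is at most $P_\alpha\Phi^2+o(1)$ as $\beta\to0$, uniformly in $\rho$.

Letting $n\to\infty$, then $\beta\to0$, and then $\eta\to0$, we obtain $\limsup R_n^{\mathrm c}/r_n\le2\sqrt{P_\alpha}\,\Phi$.

*Lower bound, Step 1: the prior.* Fix $k$ and positive numbers $p_i,\ell_i$ for $i<k$, with $\sum p_i=1$ and $\sum e_ip_i+\sum\ell_i<L$. Put $d_i=x(\ell_i)\nu_n$ and $d=\max_id_i$.

For $i<k$ and $k\le j\le d$, let $u_{ij}=\zeta_{ij}/\sqrt n$. Here the $\zeta_{ij}$ are independent centred complex Gaussians with variances $s_{ij}=((d_i/j)^\alpha-1)_+$. By (6.4) and Chebyshev's inequality, $\sum_je_j|u_{ij}|^2\to\ell_i$ in probability. Moreover,

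$$
\mathbb E\|u\|^2=O\big(n^{-1}(\nu_n^\alpha+\nu_n)\log n\big)=o(r_n).
$$

Take $\Psi_0=\sum_i\sqrt{p_i}\,|i\rangle\otimes|i\rangle$, and identify $u$ with $\sum u_{ij}|j\rangle\otimes|i\rangle$, which is orthogonal to $\Psi_0$. Let $\rho_u$ be the first marginal of $\Psi_u$. With prior probability tending to one, $\|u\|^2\le r_n$ and $\rho_u\in\mathcal S(H,L)$. Also

$$
\langle j|\rho_u|i\rangle=\sqrt{(1-\|u\|^2)p_i}\;u_{ij}.
$$

Given an estimator $\hat\rho$, put $\hat\zeta_{ij}=\sqrt{n/p_i}\,\langle j|\hat\rho|i\rangle$. Let $\Xi$ be the matrix with entries $\Xi_{ji}=\sqrt{p_i}(\zeta_{ij}-\hat\zeta_{ij})$. A self-adjoint operator has trace norm at least twice that of an off-diagonal block. Hence

$$
\|\hat\rho-\rho_u\|_1\ge2n^{-1/2}\|\Xi\|_1-2\|u\|^3 .
\tag{6.6}
$$

Precede the measurement by the channel of Theorem 2.3 and a partial trace. Up to $o(1)$ in total variation of the joint law of $(\zeta,\hat\zeta)$, we may then assume that $\hat\zeta$ is obtained by measuring $|G(\zeta)\rangle$.

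*Step 2: all singular values of the error are large.* Put $q_{ij}=s_{ij}/(1+s_{ij})=(1-(j/d_i)^\alpha)_+$. By (6.4),

$$
\nu_n^{-1}\sum_jq_{ij}\to\theta_i:=P_\alpha\ell_i^{1/(2\alpha+1)} .
$$

For a unit vector $y\in\mathbb C^k$ let $b_j=\sum_ip_i|y_i|^2q_{ij}\le1$. Lemma 2.4 gives, for $\lambda>0$,

$$
\mathbb Ee^{-\lambda\|\Xi y\|^2}\le\prod_j(1+\lambda b_j)^{-1}\le\exp\Big(-\lambda\sum_jb_j+\frac{\lambda^2d}2\Big).
$$

Fix $\eta>0$ and take $\lambda=\eta\nu_n/d$. Markov's inequality shows that

$$
\mathbb P\Big(\|\Xi y\|^2\le\sum_jb_j-\eta\nu_n\Big)\le\exp\Big(-\frac{\eta^2\nu_n^2}{2d}\Big)\to0,
$$

uniformly over procedures.

Let $C_1=\sum_i\sqrt{p_i\theta_i}$. On the event $\|\Xi\|_1\le C_1\sqrt{\nu_n}$, the function $y\mapsto\|\Xi y\|^2/\nu_n$ is Lipschitz on the unit sphere with constant $2C_1^2$. Apply the last bound to a sufficiently fine finite net, chosen independently of $n$. With probability tending to one, either $\|\Xi\|_1>C_1\sqrt{\nu_n}$, or

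$$
\Xi^*\Xi\ge\nu_n\big(\operatorname{diag}(p_i\theta_i)-2\eta\mathbf 1\big).
$$

In both cases, by Weyl's monotonicity of eigenvalues,

$$
\|\Xi\|_1\ge\sqrt{\nu_n}\sum_i(p_i\theta_i-2\eta)_+^{1/2}.
$$

Insert this in (6.6) and let $\eta\to0$. We obtain

$$
\liminf_nR_n^{\mathrm c}/r_n\ge2\sqrt{P_\alpha}\sum_i\sqrt{p_i}\,\ell_i^{1/(4\alpha+2)} .
$$

Finally, choose $\ell_i$ proportional to $p_i^\gamma$ and let $\sum\ell_i\uparrow L-\sum e_ip_i$. The sum on the right then tends to the objective in (5.1). Finitely supported vectors $p$ approximate the supremum, which completes the proof. ∎
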